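\documentclass[10pt]{article}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\newcommand{\dv}{\operatorname{div}}
\newcommand{\tr}{\tilde\rho}
\newcommand{\eps}{\varepsilon}
\newcommand{\cN}{\mathcal N}
\allowdisplaybreaks

\begin{document}
\title{Global solutions of compressible Navier--Stokes equations under a smallness condition independent of the maximum of the density}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We obtain unique global $H^3$ solutions of small energy for the 2D and 3D compressible Navier--Stokes equations with second viscosity $\lambda(\rho)$ and pressure growing like $\rho^\gamma$. Vacuum is allowed, and the smallness threshold does not depend on $\sup\rho_0$: a bound in a finite Lebesgue space is enough. For bounded $\lambda$ we reach the scaling-critical space $L^{N(\gamma+1)/2,\infty}$, with an explicit restriction on $\lambda/\mu$ when $N=3$ and $\gamma<3$. The density then obeys the universal bound $\rho\le C(1+t^{-1/\gamma})$. This bound fails for every smaller Lebesgue exponent.
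\end{abstract}

\section{Introduction}
We study the system
\begin{equation}\label{NS}
\left\{\begin{array}{l}
\rho_t+\dv(\rho u)=0,\\
(\rho u)_t+\dv(\rho u\otimes u)+\nabla P(\rho)=\mathcal L_\rho u+\rho f,
\end{array}\right.
\qquad \mathcal L_\rho u=\mu\Delta u+\nabla\big((\mu+\lambda(\rho))\dv u\big),
\end{equation}
in $\mathbb R^N\times(0,\infty)$, $N=2$ or $3$, together with
\begin{equation}\label{IC}
(\rho,u)|_{t=0}=(\rho_0,u_0),\qquad (\rho,u)\to(\tr,0)\ \text{ as }|x|\to\infty,\qquad\tr>0 .
\end{equation}
The unknowns are the density $\rho$ and the velocity $u$. The shear viscosity $\mu$ is constant, and the force $f$ is given.

T.~Zhang \cite[Theorem 1.1]{Z} proved that $H^3$ data of small energy generate a global solution if $\inf\rho_0>0$, $\lambda\ge0$ and, for $N=3$, $\lambda<3\mu$. The admissible energy depends on $\|\nabla u_0\|_{L^2}$ and on an upper bound for $\rho_0$. The later small-energy theorems recalled below also depend on such a bound, even for constant viscosities. Our purpose is to remove this dependence, and to find how much integrability of $\rho_0$ has to replace it.

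Put $\nu=2\mu+\lambda$ and $\Pi=P-P(\tr)$. We assume that
\begin{equation}\label{A1}
\left\{\begin{array}{l}
P,\lambda\in C^1([0,\infty))\cap C^3((0,\infty)),\qquad \mu>0,\qquad \mu+\lambda\ge0,\\
P(0)=0,\qquad P'(\tr)>0,\qquad(\rho-\tr)\Pi(\rho)>0\ \text{ for }\rho\ne\tr,\\
P\asymp\rho^\gamma,\quad|\rho P'|\le CP,\quad\nu\asymp\rho^\beta,\quad|\rho\nu'|\le C\nu\quad\text{for large }\rho,
\end{array}\right.
\end{equation}
for some $\gamma>1$ and $\beta\ge0$. Here $\asymp$ means that the ratio lies between two positive constants. The data satisfy the qualitative conditions
\begin{equation}\label{A2}
\rho_0\ge0,\qquad\rho_0-\tr,\ u_0\in H^3,\qquad f\in C([0,\infty);H^2),\qquad f_t\in C([0,\infty);L^2).
\end{equation}
If $\inf\rho_0=0$, we also require
\begin{equation}\label{A3}
P,\lambda\in C^3([0,\infty)),\qquad\mathcal L_{\rho_0}u_0-\nabla P(\rho_0)=\rho_0g\ \text{ for some }g\in H^1 .
\end{equation}
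A \emph{global $H^3$ solution} is a solution such that $\rho\geq0$ and, for all $T>0$,
\begin{equation}\label{class}
\rho-\tr,\ u\in L^\infty(0,T;H^3),\qquad u\in L^2(0,T;H^4),\qquad u_t\in L^\infty(0,T;H^1)\cap L^2(0,T;H^2).
\end{equation}

We write $\|\cdot\|_r$ for the norm of $L^r(\mathbb R^N)$, $\dot v=v_t+u\cdot\nabla v$, and $\sigma(t)=\min\{1,t\}$. The energy is
$$
E(t)=\int\Big(\frac12\rho|u|^2+G(\rho)\Big)dx,\qquad G(\rho)=\rho\int_{\tr}^\rho\frac{\Pi(z)}{z^2}dz,\qquad C_0=E(0).
$$
For $P=A\rho^\gamma$, constant $\lambda$ and $f=0$, the system is invariant under the scaling (see \cite{LeiXin})
\begin{equation}\label{scal}
(\rho,u)\mapsto\big(\ell^{\frac2{\gamma+1}}\rho,\ \ell^{\frac{\gamma-1}{\gamma+1}}u\big)\big(\ell x,\ell^{\frac{2\gamma}{\gamma+1}}t\big).
\end{equation}
It preserves the norm of $L^{p_*}\times\dot H^{s_*}$, where
$$
p_*=\frac{N(\gamma+1)}2,\qquad s_*=\frac N2-1+\frac2{\gamma+1}.
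$$
Given exponents $p,q$, let $j=1$ if $p<\infty$ and $j=2$ if $p=\infty$. We measure the force by
\begin{align*}
C_f&=\sup_t\|f\|_2^2+\int_0^\infty\big(\|f\|_2+\sigma^{2N-1}\|f_t\|_2^2\big)dt,\\
M_f&=\sup_t\|f\|_q+\int_0^\infty\big(\sigma^j\|f_t\|_2^2+\sigma^3\|\nabla f\|_4^4\big)dt .
\end{align*}

Our first theorem puts no upper bound on $\lambda/\mu$.

\begin{thm}\label{T1}
Assume (\ref{A1})--(\ref{A3}), and let
\begin{equation}\label{exp}
p_*<p\le\infty,\qquad\frac N2-1+\frac{N(2+\beta)}{2p}<s\le1,\qquad\frac1p+\frac1q<\frac1N .
\end{equation}
For every $M>0$ and $\delta\in(0,1)$ there are $\eps,C>0$, depending only on $N,\mu,\lambda,P,\tr,p,q,s,M,\delta$, with the following property. If
$$
\|\rho_0-\tr\|_p+\|u_0\|_{H^s}+M_f\le M,\qquad C_0+C_f\le\eps,
$$
then (\ref{NS})--(\ref{IC}) has a unique global $H^3$ solution. It satisfies
\begin{equation}\label{rb1}
(1-\delta)\inf\rho_0\le\rho\le(1+\delta)\sup\rho_0,\qquad(1+\rho)^{\gamma-\beta}\le C/\sigma(t),
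\end{equation}
\begin{equation}\label{lim}
\lim_{t\to\infty}\big(\|\rho-\tr\|_4+\|u\|_4+\|\nabla u\|_2\big)=0 .
\end{equation}
\end{thm}

The second theorem reaches the critical exponents. In it $L^{p,\infty}$ is the weak Lebesgue space, and $\|v\|_{\dot B^s_{2,\infty}}=\sup_k2^{ks}\|\Delta_kv\|_2$ with the homogeneous Littlewood--Paley blocks $\Delta_k$. These norms are weaker than those of $L^p$ and $\dot H^s$.

\begin{thm}\label{T2}
Assume (\ref{A1})--(\ref{A3}) with $\beta=0$ and $f=0$. If $N=3$ and $\gamma<3$, assume also that
\begin{equation}\label{visc}
\sup_\rho\,(\mu+\lambda(\rho))<\frac{18(\gamma-1)}{(3-\gamma)^2}\,\mu .
\end{equation}
There are $\eps,C>0$, depending only on $N,\mu,\lambda,P,\tr$, such that if
$$
C_0+\|\rho_0-\tr\|_{L^{p_*,\infty}}+\|u_0\|_{\dot B^{s_*}_{2,\infty}}\le\eps,
$$
then (\ref{NS})--(\ref{IC}) has a unique global $H^3$ solution. It satisfies (\ref{lim}) and
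\begin{equation}\label{rb2}
\rho(x,t)\le C\sigma(t)^{-1/\gamma}.
\end{equation}
\end{thm}

The exponent $p_*$ is the smallest one for which (\ref{rb2}) can hold.

\begin{thm}\label{T3}
Assume (\ref{A1}) with $\beta=0$, and let $f=0$ and $1\le p<p_*$. There are smooth data $(\rho_{0,n},0)$ with $\rho_{0,n}\ge\tr$ and $C_0+\|\rho_{0,n}-\tr\|_p\to0$, and times $t_n\to0$, with the following property. For each large $n$, either the $H^3$ solution ceases to exist by time $t_n$, or $t_n\|\rho_n(t_n)\|_\infty^\gamma\ge c\log n$.
\end{thm}

\begin{rem}
If $\inf\rho_0>0$, our solutions have no vacuum and $(\rho-\tr,u)\in C([0,\infty);H^3)$. They are the classical solutions considered in \cite{Z}, with $u_t$ in the class natural for $H^3$ data. The hypotheses of \cite[Theorem 1.1]{Z} fall under the case $p=\infty$, $s=1$ of Theorem \ref{T1}: extend $P$ and $\lambda$ beyond the interval $[0,\bar\rho]$ used there, take $\delta$ small, and bound $\|u_0\|_2$ by (\ref{poin}) below.
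\end{rem}

\begin{rem}
For a fixed small $c$, Theorem \ref{T2} covers smooth truncations, of arbitrary height, of the profile $\tr+c|x|^{-2/(\gamma+1)}1_{\{|x|<1\}}$. By interpolation it also gives a threshold $C_0\le\eps(M)$ whenever $\|\rho_0-\tr\|_p+\|u_0\|_{H^s}\le M$ with $p>p_*$ and $s>s_*$.
\end{rem}

\begin{rem}
Condition (\ref{visc}) holds for all $\gamma\ge3/2$ in the range $\sup\lambda<3\mu$ of \cite{Z}. It also holds for $\gamma=7/5$ and $\lambda\le1.8\mu$, and for $\gamma\ge1.07$ under the Stokes relation $\lambda=-2\mu/3$. We have not been able to remove it. When it fails, Theorem \ref{T1} still allows every $p>6$. The condition is used only for the positivity of the Lam\'e operator with a power weight. Related weighted inequalities are known to need restrictions on the Lam\'e constants \cite{LM}.
\end{rem}

\begin{rem}
Theorem \ref{T3} concerns the estimate (\ref{rb2}) and does not assert blowup. In the limiting setting $\tr=0$, which we do not treat, smooth solutions in $\mathbb R^3$ do blow up for certain $\gamma$ \cite{MRRS}. By (\ref{scal}) their data can be made arbitrarily small in energy and in $L^p\times H^s$, for $2\le p<p_*$ and $0\le s<s_*$. We claim no optimality when $\beta>0$.
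\end{rem}

The proof associates with each time $t\le1$ a length $L$ and a density level $R=L^{-N/p}$, related by $RL^2=t$. A relative energy inequality compares $u$ on $[0,t]$ with $u_0$ smoothed at scale $L$, and bounds the dissipation without reference to $\sup\rho_0$. Estimates for $\dot u$ on $[t/2,t]$ then control the effective viscous flux along particle paths, and the pressure damps large densities. When $s_*\ge1$ the total dissipation does not have the scale-invariant size, so we localize it with a weight $|x-x_0|^{-a}$.

We close with some earlier work. Small perturbations of a constant state were treated by Matsumura--Nishida \cite{MN}, Hoff \cite{H} and Danchin \cite{D}. For constant viscosities, small energy with vacuum and large oscillations is due to Huang--Li--Xin \cite{HLX} and Li--Xin \cite{LX}. Conditions invariant under (\ref{scal}) were found by Wen \cite{W} for $\tr=0$ and by Xu--Zhong \cite{XZ3,XZ2} for $\tr>0$. In each of these results either the small quantity or the threshold involves an upper bound of $\rho_0$. For $N=2$ and $\lambda$ growing at least linearly there is a theory for large data, begun by Vaigant--Kazhikhov \cite{VK}; see \cite{JWX,FJLL,LLY}. Unbounded densities in incompressible flow are studied in \cite{AMS}.

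Our estimates for $\dot u$ follow Hoff \cite{H} and Zhang \cite{Z}. We also use the relative energy method (see \cite{FJN}), Zlotnik's comparison argument as in \cite{HLX}, and the pressure damping familiar from the quasi-stationary models in \cite[Chapter 8]{L}. For unbounded $\lambda$ we use an integration by parts in time known from incompressible and nearly incompressible flows (cf.\ \cite{DM}).

\section{Global existence}
Until the last part of this section we assume $\inf\rho_0>0$. The standard local theory (see \cite{MN} and \cite[Section 2]{Z}) gives a solution on a maximal interval $[0,T^*)$. It lies in the class (\ref{class}) for $T<T^*$, is continuous in $H^3$, and has positive density. It can be continued as long as its $H^3$ norm and $\|1/\rho\|_\infty$ stay bounded.

Case I refers to Theorem \ref{T1}. Case II refers to Theorem \ref{T2}, with $p=p_*$ and $s=s_*$. Positive constants $C,c$ depend only on the parameters listed in the theorems, and $\eps\le1$.

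Set $Q=(1+\rho)^\gamma$. By (\ref{A1}),
\begin{equation}\label{GQ}
\Pi^2\asymp GQ,\qquad G+|\Pi|+|\rho P'|\le CQ,\qquad G\asymp Q\ \text{ if }|\rho-\tr|\ge\tr/2 .
\end{equation}
If $\int G\le C$, then $|\{\rho<\tr/2\}|\le C$. Estimating $v$ on this set by its $L^4$ norm and interpolating, we get
\begin{equation}\label{poin}
\|v\|_{H^1}\le C(\|\sqrt\rho\,v\|_2+\|\nabla v\|_2).
\end{equation}

Let $d=\dv u$, $\omega=\operatorname{curl}u$, $F=\nu d-\Pi$ and $W=(F,\omega)$. The momentum equation gives
\begin{equation}\label{ell}
\Delta F=\dv(\rho(\dot u-f)),\qquad\mu\Delta\omega=\operatorname{curl}(\rho(\dot u-f)).
\end{equation}
The Newtonian kernel minus its average over balls of radius $\ell$ vanishes outside $B_\ell$, and its gradient is $O(|x|^{1-N})$. Hence, for every $\ell>0$,
\begin{equation}\label{rep}
|W(x)|\le C\ell^{-N}\int_{B_\ell(x)}|W|\,dy+C\int_{B_\ell(x)}\frac{\rho|\dot u-f|}{|x-y|^{N-1}}dy .
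\end{equation}

For $t>0$ and $\sigma=\sigma(t)$, define
$$
\theta=\frac1{2-N/p}\in\Big[\frac12,1\Big),\qquad L=\sigma^\theta,\qquad R=L^{-N/p}=\frac\sigma{L^2},\qquad\alpha_*=2-N\theta,
$$
so that $L^N=\sigma^{2-\alpha_*}$. We fix further exponents as follows.

\emph{Case I.} Decreasing $s$ if necessary, assume $s<1$. Put
$$
a=0,\qquad m=\min\{2,p/\gamma\},\qquad\alpha_0=\max\{\theta(2-2s+N\beta/p),\,2-m\}.
$$
Condition (\ref{exp}) gives $0<\alpha_0<\alpha_*\le1$ and $p>\beta$. Fix $\alpha_0<\alpha<\alpha_1<\alpha_*$ and $\kappa=(\alpha_1-\alpha)/2$.

\emph{Case II.} Here $\theta=\frac{\gamma+1}{2\gamma}$ and $R=\sigma^{-1/\gamma}$. Put $\alpha=\alpha_*$ and $\kappa=0$. If $N=2$ or $\gamma>3$, put $a=0$. Otherwise choose $a$ with
\begin{equation}\label{achoice}
\frac{3-\gamma}{\gamma+1}<a<1,\qquad4a^2\sup(\mu+\lambda)<9(1-a^2)\mu .
\end{equation}
This is possible by (\ref{visc}) if $\gamma<3$, and by the boundedness of $\lambda$ if $\gamma=3$. Put $m=\theta(N-a)$. Then $1<m<2$.

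In both cases
\begin{equation}\label{srange}
0<s<\min\Big\{\frac N2,\,1+\frac a2\Big\},\qquad s\ge\frac N2-1+\frac Np .
\end{equation}

For $x_0\in\mathbb R^N$ let $\phi_{x_0}=\min\{1,(L/|x-x_0|)^a\}$, so that $|\nabla\phi_{x_0}|\le a\phi_{x_0}/L$. Below, $\phi$ denotes either $\phi_{x_0}$ or $1$. The inequalities that we need for these weights are in Lemma \ref{LA}. Put
$$
\mathcal A(v,v')=\int\big(\mu\nabla v:\nabla v'+(\mu+\lambda)\dv v\dv v'\big),\qquad D(v)=\int\phi\big(|\nabla v|^2+\nu(\dv v)^2\big),
$$
$$
Y=D(u)+\int\phi\,\frac{\Pi^2}\nu,\qquad Z=\int\phi\rho|\dot u|^2,\qquad X=\int\phi|\nabla\dot u|^2 .
$$
Let $I_t=[t-\sigma/4,t]$ and $I_t'=[t-\sigma/2,t]$. When we estimate up to a fixed time $t$, the running time is called $\tau$, and $\sigma,L,R,\phi$ are frozen at their values at $t$. On $I_t'$ these are comparable to their values at $\tau$. Define
$$
A(t)=E(t)+\sigma^\alpha\sup_{x_0}\,(Y+\sigma Z)(t)+\sigma^{-\kappa}\sup_{x(\cdot)}\int_{I_t}|F(x(\tau),\tau)|\,d\tau,
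$$
where $\phi=\phi_{x_0}$, and $x(\cdot)$ ranges over the particle paths.

\medskip
\noindent\textbf{Claim 1.} \emph{If $T<T^*$ and $A\le1$ on $(0,T]$, then $A\le C\eps^c$ on $(0,T]$.}
\medskip

We assume $A\le1$ on $(0,T]$, and take $t\in(0,T]$, until the claim is proved.

\begin{lem}\label{L1}
In both cases
\begin{equation}\label{damp}
Q\le C\nu/\sigma .
\end{equation}
In particular $\rho\le CR$ in Case II. In Case I,
\begin{equation}\label{tail}
\rho\le C+h\quad\text{with }h\ge0,\quad\|h(t)\|_p\le C .
\end{equation}
\end{lem}
\begin{proof}
For $\beta\ge\gamma$, (\ref{damp}) is trivial. For $\beta<\gamma$ we have, along a particle path,
$$
\frac{d}{d\tau}\log\rho=-\frac{\Pi+F}\nu\le-c\rho^{\gamma-\beta}+C+\frac{|F|}\mu .
$$
On $I_t$, the function $\xi=\rho\exp\big(-\int_{t-\sigma/4}^\tau(C+|F|/\mu)\big)$ satisfies $\xi\le\rho\le C\xi$ and $\xi'\le-c\xi^{1+\gamma-\beta}$. Hence $\xi(t)^{\gamma-\beta}\le C/\sigma$, whatever its initial value.

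In Case I we have $\kappa>0$. Summing over consecutive intervals $I_\tau$ gives
\begin{equation}\label{Fint}
\int_{t_1}^{t_2}|F(x(\tau),\tau)|\,d\tau\le\Gamma(1+t_2-t_1),\qquad\Gamma=C\sup_{(0,T]}A,\qquad0\le t_1\le t_2\le T.
\end{equation}
Let $\Lambda'(\rho)=\nu/\rho\ge\mu/\rho$, so that $\dot\Lambda=-\Pi-F$. Suppose that $\Pi\ge\Gamma$ on $[k_+,\infty)$, and let $k=\max\{\rho_0(x(0)),k_+\}$. If $\rho(x(t),t)>k$, integrate from the last time at which $\rho=k$. This gives $\Lambda(\rho)-\Lambda(k)\le\Gamma$. Therefore
\begin{equation}\label{up}
\rho(x(t),t)\le e^{\Gamma/\mu}\max\{\rho_0(x(0)),k_+\}.
\end{equation}
In the same way, if $\Pi\le-\Gamma$ on $[0,k_-]$, then
\begin{equation}\label{low}
\rho(x(t),t)\ge e^{-\Gamma/\mu}\min\{\rho_0(x(0)),k_-\}.
\end{equation}
Use (\ref{up}) with a large constant $k_+\ge2\tr$. This proves (\ref{tail}) for $p=\infty$. For $p<\infty$, the flow carries $\rho_0dx$ to $\rho\,dx$, so
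$\int_{\{\rho>e^{\Gamma/\mu}k_+\}}\rho^p\le C\int_{\{\rho_0>2\tr\}}\rho_0^p\le C$.
\end{proof}

The force occurs only in Case I, where $\phi=1$. Since $p>N$, (\ref{tail}) gives
\begin{equation}\label{rv}
\|\rho v\|_2\le C\|v\|_{H^1}.
\end{equation}
By interpolation, $\|f\|_{q_1}\le C\eps^c$ for each fixed $q_1\in[2,q)$. H\"older's inequality and (\ref{exp}) then give
\begin{equation}\label{fs}
\|\sqrt\rho f\|_2+\sup_x\int_{B_1(x)}\frac{\rho|f|}{|x-y|^{N-1}}dy\le C\eps^c .
\end{equation}
In the energy identity, (\ref{poin}) and (\ref{rv}) bound $|\int\rho f\cdot u|$ by $C\|f\|_2(1+\|\nabla u\|_2)$. Also $\Pi^2/\nu\le CG/\sigma$ by (\ref{GQ}) and (\ref{damp}). Thus, in both cases,
\begin{equation}\label{energy}
\sup_{[0,T]}E+\int_0^T\!\!\int(|\nabla u|^2+\nu d^2)\le C\eps,\qquad\int_{I_t'}Y\,d\tau\le C\eps .
\end{equation}

The next lemma controls the nonlinear terms.

\begin{lem}\label{L2}
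We have
\begin{equation}\label{N}
\cN:=\int\phi(|\nabla u|+|F|)^2|\nabla u|^2+\sigma^{-2}Y\le C\sigma^{-2}(Y+\sigma Z).
\end{equation}
If $a>0$, then also $\|u(t)\|_\infty\le CL/\sigma$.
\end{lem}
\begin{proof}
\emph{Case I.} Let $U(x)=\int_{B_1(x)}|x-y|^{1-N}\rho|\dot u|\,dy$. We have $\int F^2/\nu\le2Y$, and $\int_{B_1(x)}\nu\le C$ because $\beta<p$. So (\ref{rep}) and (\ref{fs}) give
\begin{equation}\label{WU}
|W|\le C(Y^{1/2}+\eps^c+U).
\end{equation}
By (\ref{damp}) and $A\le1$, it follows that $|W|+|d|\le C(\sigma^{-1}+U)$. We use (\ref{CZ}) and split according to whether $U\le1/\sigma$, obtaining
$$
\cN\le C\sigma^{-2}Y+C\int_{\{U>1/\sigma\}}U^4 .
$$
Define $r_*\le\infty$ by $\frac1{r_*}=\frac12+\frac1{2p}-\frac1N$. Then $\frac{r-4}{r-2}\to\alpha_*$ as $r\to r_*$, so we can fix $r\in(4,r_*)$ with $r-4\ge\alpha(r-2)$. By (\ref{tail}), the norm of $\rho\dot u$ in $L^2+L^{2p/(p+1)}$ is at most $CZ^{1/2}$. Young's convolution inequality gives $\|U\|_r\le CZ^{1/2}$. Since $Z\le\sigma^{-1-\alpha}$,
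$$
\int_{\{U>1/\sigma\}}U^4\le C\sigma^{r-4}Z^{r/2}\le CZ\sigma^{r-4-(1+\alpha)(r-2)/2}\le CZ/\sigma .
$$

\emph{Case II.} Now $\nu\le C$ and $|\Pi|\le C/\sigma$, so (\ref{CZ}) gives $\cN\le C\int\phi|W|^4+C\sigma^{-2}Y$. Let $B$ be a ball of radius $L$, and let $y_B=\int_{2B}(|W|^2+\sigma\rho|\dot u|^2)$. The hypothesis $A\le1$ gives $y_B\le CL^N\sigma^{-2}$. By (\ref{rep}) with $\ell=L$, Young's inequality and $L^2\rho\le C\sigma$,
$$
\int_B|W|^4\le CL^{-N}y_B^2\le C\sigma^{-2}y_B .
$$
The values of $\phi$ on $2B$ are comparable. Summing over a covering with bounded overlap proves (\ref{N}).

If $a>0$, then $N=3$. Morrey's inequality on $B_L(x_0)$ and (\ref{hardy}) give
$|u(x_0)|\le CL^{-1/2}Y^{1/2}+CL^{1/4}\cN^{1/4}\le CL/\sigma$.
\end{proof}

We now bound the dissipation in terms of the data.

\begin{prop}\label{P1}
For $\phi=\phi_{x_0}$ we have $\int_{I_t'}Y\,d\tau\le C\eps^c\sigma^{1-\alpha}$.
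\end{prop}
\begin{proof}
For $t\ge1$ this is (\ref{energy}). Let $t<1$, so that $\sigma=t$.

\emph{Step 1: a truncated potential energy.} Put $b=tQ/(1+tQ)$ and $H(\rho)=bG$. Since $\rho G'-G=\Pi$,
$$
H_\tau+\dv(Hu)+\Pi d=-H_1d,\qquad H_1=G\rho b'-(1-b)\Pi .
$$
We have $0\le\rho b'\le\gamma(1-b)$ and $(1-b)Q=b/t$. From (\ref{GQ}) we get
\begin{equation}\label{H}
H_1^2\le CH/t,\qquad\Pi^2\le CH(t^{-1}+Q),\qquad|\Pi|\le C\big(H+\sqrt{H/t}\,\big).
\end{equation}
The third bound follows from the second if $tQ\le1$ or $\rho\le2\tr$. Otherwise $H\ge cQ\ge c|\Pi|$.

\emph{Step 2: relative energy.} Let $v=\sum_{2^k\le1/L}\Delta_ku_0$, $w=u-v$ and $n_0=\|u_0\|_{\dot B^s_{2,\infty}}\le C$. By (\ref{wsmall}),
$\|\sqrt\phi\,\nabla\Delta_ku_0\|_2\le Cn_0L^{a/2}2^{k(1+a/2-s)}$. This estimate, Bernstein's inequalities and (\ref{srange}) give
\begin{equation}\label{v}
\|v\|_\infty+L\|\nabla v\|_\infty\le CL^{s-N/2}\le CL/t,\qquad\int\phi|\nabla v|^2\le Cn_0^2L^{2s-2}.
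\end{equation}
Put $\mathcal E=\int\phi(\frac12\rho|w|^2+H)$. Testing the momentum equation with $\phi w$, we find
\begin{align*}
\mathcal E'+\mathcal A(w,\phi w)={}&\int\Big(\frac12\rho|w|^2+H\Big)u\cdot\nabla\phi-\int\phi\rho\big((w+v)\cdot\nabla v\big)\cdot w-\mathcal A(v,\phi w)\\
&+\int\Pi\,(w\cdot\nabla\phi-\phi\dv v)-\int\phi H_1d+\int\rho f\cdot w .
\end{align*}
The first term on the right is at most $aL^{-1}\|u\|_\infty\mathcal E$. By (\ref{v}), the second is at most $Ct^{-1}\mathcal E+CR^{-1}\int\phi\rho|\nabla v|^2$. The third is bounded by (\ref{coer}). By (\ref{H}), (\ref{v}) and (\ref{hardy}), the fourth and fifth together are at most
$$
C\big(t^{-1}+aL^{-1}\|u\|_\infty\big)\mathcal E+C(\mathcal E/t)^{1/2}\big(D(w)+D(v)\big)^{1/2}.
$$
For the last term we use (\ref{poin}) and (\ref{rv}). The coercivity in (\ref{coer}) now gives
$$
\mathcal E'+cD(w)\le C\big(t^{-1}+aL^{-1}\|u\|_\infty\big)\mathcal E+C\int\phi\Big(\nu+\frac\rho R\Big)|\nabla v|^2+C\|f\|_2^2 .
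$$
By Lemma \ref{L2}, $a\int_0^t\|u\|_\infty d\tau\le C\int_0^t\tau^{\theta-1}d\tau\le CL$. On $I_t'$, (\ref{damp}) and (\ref{H}) give $\Pi^2/\nu\le CH/t$. Gronwall's inequality on $[0,t]$ therefore yields
\begin{equation}\label{S}
\int_{I_t'}Y\,d\tau\le C(S_1+S_2+S_3)+C\int_0^t\|f\|_2^2\,d\tau,
\end{equation}
where
$$
S_1=\int\rho_0|u_0-v|^2,\qquad S_2=\int_0^t\!\!\int\phi\Big(\nu+\frac\rho R\Big)|\nabla v|^2,\qquad S_3=\int\phi H(\rho_0).
$$

\emph{Step 3: the data.} We have $\|u_0-v\|_2\le Cn_0L^s$. If $p<\infty$, let $r=3p/4$, so that $N/(2r)<s$. The weak $L^p$ bound and Bernstein's inequality give
$$
\|\rho_01_{\{\rho_0>2\tr R\}}\|_r\le CR^{1-p/r}=CRL^{N/r},\qquad\|u_0-v\|_{2r/(r-1)}\le Cn_0L^{s-N/(2r)} .
$$
Hence $S_1\le Cn_0^2RL^{2s}=Cn_0^2tL^{2s-2}$. For $p=\infty$ this is immediate. Note also that
\begin{equation}\label{H0}
H\le CtG\ \text{ if }\rho\le2\tr,\qquad H\le C\min\{\rho^\gamma,t\rho^{2\gamma}\}\ \text{ if }\rho>2\tr .
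\end{equation}

In Case I, (\ref{tail}) and (\ref{v}) give, for $z=1$ and $z=\beta$,
$$
\int h^z|\nabla v|^2\le\|h\|_p^z\|\nabla v\|_2^{2-2z/p}\|\nabla v\|_\infty^{2z/p}\le CL^{2s-2-Nz/p}.
$$
So $S_2\le CtL^{2s-2-N\beta/p}$. The minimum in (\ref{H0}) is at most $t^{m-1}\rho^{m\gamma}$, and $m\gamma\le p$, so $S_3\le Ct^{m-1}$. Thus (\ref{S}) is bounded by $Ct^{1-\alpha_0}$. Since $\alpha_0<\alpha<1$, interpolation with (\ref{energy}) gives the result.

In Case II, $\int_0^t\|\rho\|_\infty d\tau\le Ct^{1-1/\gamma}=CtR$. Hence $S_1+S_2\le C\eps^2tL^{2s-2}=C\eps^2t^{1-\alpha}$. Since $m=\frac{p_*}\gamma(1-\frac aN)$, (\ref{wsmall}) gives
$$
\int_{\{\rho_0>2\tr,\ \rho_0^\gamma>\xi\}}\phi\le C\eps^cL^a\xi^{-m},\qquad\int_{\{\rho_0\le2\tr\}}\phi\,G(\rho_0)\le C\eps^cL^a .
$$
The second bound is trivial for $a=0$. For $a>0$ it follows by integrating (\ref{wsmall}) over the level sets of the bounded function $G(\rho_0)1_{\{\rho_0\le2\tr\}}$. As $1<m<2$, we conclude that
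$$
S_3\le C\eps^cL^a\Big(t+\int_0^\infty\min\{1,t\xi\}\xi^{-m}d\xi\Big)\le C\eps^cL^at^{m-1}=C\eps^ct^{1-\alpha}.
$$
This completes the proof.
\end{proof}

\begin{prop}\label{P2}
For $\phi=\phi_{x_0}$,
\begin{equation}\label{main}
\sup_{I_t}\,(Y+\sigma Z)+\sigma\int_{I_t}X\,d\tau\le C\eps^c\sigma^{-\alpha}.
\end{equation}
For $\phi=1$, the left side is at most $C/\sigma$.
\end{prop}
\begin{proof}
We work on $I_t'$, where $|u||\nabla\phi|\le C\phi/\sigma$ by Lemma \ref{L2}. Let $(\nabla u)_{ik}=\partial_ku^i$, $S=F-\mu d$ and $\Sigma=\mu\nabla u+S\,\mathrm{Id}$. Then
$$
\rho(\dot u-f)=\dv\Sigma,\qquad\nabla\dot u=(\nabla u)^{\textstyle\cdot}+(\nabla u)^2,\qquad|\dot\nu|\le C\nu|d|,\qquad|\dot P|\le C\nu|d|/\sigma .
$$

\emph{First estimate.} For a large constant $C_1$,
$$
e:=\frac\mu2|\nabla u|^2+\frac{\mu+\lambda}2d^2-\Pi d+C_1\frac{\Pi^2}\nu\asymp|\nabla u|^2+\nu d^2+\frac{\Pi^2}\nu .
$$
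Moreover $|\dot e-\Sigma:(\nabla u)^{\textstyle\cdot}|\le C(|d|+\sigma^{-1})e$. From $\nu d=F+\Pi$ and $|\Pi|\le C\nu/\sigma$ we get
$|d|e\le C(|\nabla u|+|F|)|\nabla u|^2+Ce/\sigma$. Testing the momentum equation with $\phi\dot u$ therefore gives
\begin{equation}\label{lev1}
\frac d{d\tau}\int\phi e+\frac12Z\le C(Y\cN)^{1/2}+C(YX)^{1/2}+\|\sqrt\rho f\|_2^2 .
\end{equation}
The term $(YX)^{1/2}$ bounds $\int\Sigma:(\dot u\otimes\nabla\phi)$ by (\ref{hardy}). It occurs only if $a>0$, and then $|\Sigma|^2\le Ce$.

\emph{Second estimate.} Applying $\partial_\tau+\dv(u\,\cdot)$ to the momentum equation, we get
\begin{equation}\label{ddu}
\rho(\ddot u-\dot f)=\dv\big(\mu\nabla\dot u+\dot S\,\mathrm{Id}+\mathcal R_0\big)=\mathcal L_\rho\dot u+\dv\mathcal R .
\end{equation}
Here $\mathcal T=\operatorname{tr}((\nabla u)^2)=\dv\dot u-\dot d$, and
$$
\mathcal R_0=\Sigma d-\Sigma(\nabla u)^{\top}-\mu(\nabla u)^2,\qquad\mathcal R=\mathcal R_0+\big(\dot\nu d-\dot P-(\mu+\lambda)\mathcal T\big)\mathrm{Id}.
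$$
We show that
\begin{equation}\label{lev2}
\frac d{d\tau}\Big(\frac Z2+J\Big)+cX\le C\cN+\frac C\sigma Z+\|\dot f\|_2\|\rho\dot u\|_2,\qquad|J|\le C(Y\cN)^{1/2},
\end{equation}
with $J=0$ in Case II and $J=\int S\mathcal T$ in Case I.

In Case II, $\nu$ is bounded, so $\int\phi|\mathcal R|^2\le C\cN$. It suffices to test the second form of (\ref{ddu}) with $\phi\dot u$ and to use (\ref{coer}) and (\ref{hardy}).

In Case I we test the first form with $\dot u$. Since $\|\mathcal R_0\|_2^2\le C\cN$, only the term $\int\dot S(\dot d+\mathcal T)$ remains. We have $\dot S=(\nu-\mu)\dot d+\dot\nu d-\dot P$ and $|\dot\nu d-\dot P|\le C(|F|+\nu/\sigma)|d|$. Hence, for $0<\eta<1$,
$$
\int\dot S\dot d\ge-\eta\mu\int\dot d^{\,2}-C_\eta\int\big(F^2+\sigma^{-2}\nu\big)d^2\ge-C\eta X-C_\eta\cN .
$$
Also $\int\dot S\mathcal T=J'-\int S(\dot{\mathcal T}+\mathcal Td)$. The last integral is bounded in modulus by $C(\cN X)^{1/2}+C\cN$, because
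$|S|\le C(|F|+|\nabla u|)$ and $|\dot{\mathcal T}|\le C|\nabla u|(|\nabla\dot u|+|\nabla u|^2)$. This proves (\ref{lev2}).

\emph{Combination.} By (\ref{N}), $(Y\cN)^{1/2}\le\eta Z+C_\eta Y/\sigma$ for every $\eta>0$. In Case I, $\|\rho\dot u\|_2^2\le C(Z+X)$, and $\|\rho\dot u\|_2^2\le CZ$ if $p=\infty$. So the force term in (\ref{lev2}) is at most $\eta X+CZ/\sigma+C_\eta\sigma^{j-1}\|\dot f\|_2^2$. Put $\chi=\tau-t+\sigma/2\in[0,\sigma/2]$ and
$$
\Psi=\chi^2\int\phi e+\eta_1\chi^3\Big(\frac Z2+J\Big).
$$
For a small fixed $\eta_1$ we have $\Psi\ge c(\chi^2Y+\chi^3Z)$, and the terms $C\eta_1\chi^2Z$ in $\Psi'$ are absorbed by the left side of (\ref{lev1}). Using also $\chi^2(YX)^{1/2}\le\eta\chi^3X+C_\eta\chi Y$, we obtain
\begin{equation}\label{Psi}
\Psi'+c\chi^3X\le C\sigma Y+C\sigma^2\|\sqrt\rho f\|_2^2+C\sigma^{2+j}\|\dot f\|_2^2 .
\end{equation}

The integral over $I_t'$ of each force term is at most $C\eps^c\sigma^{2-\alpha}$. For the first one this follows from (\ref{fs}). For the second, write $\dot f=f_t+u\cdot\nabla f$. We have
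$$
\sigma^{j}\int_{I_t'}\|f_t\|_2^2\le C\min\{1,\eps\sigma^{-4}\}\le C\eps^{\alpha/4}\sigma^{-\alpha}.
$$
Moreover $\|u\|_4^2\le C(\eps+Y)\le C\sigma^{-\alpha}$ by (\ref{poin}), so Proposition \ref{P1} gives
$$
\sigma^j\int_{I_t'}\|u\|_4^2\|\nabla f\|_4^2\le C\sigma^j(\eps^c\sigma^{1-2\alpha})^{1/2}\sigma^{-3/2}\le C\eps^{c/2}\sigma^{-\alpha}.
$$
Now integrate (\ref{Psi}), note that $\chi\ge\sigma/4$ on $I_t$, and use Proposition \ref{P1} for $\phi=\phi_{x_0}$ or (\ref{energy}) for $\phi=1$.
\end{proof}

\begin{proof}[Proof of Claim 1]
By (\ref{energy}) and (\ref{main}), only the last term of $A$ remains to be estimated.

\emph{Case I.} Write $\rho|\dot u|=(\sqrt\rho|\dot u|)^{\alpha_1}\rho^{1-\alpha_1/2}|\dot u|^{1-\alpha_1}$. Since $\alpha_1<\alpha_*$,
$$
\frac{\alpha_1}2+\frac{1-\alpha_1/2}p+\frac{1-\alpha_1}r<\frac1N
$$
for $r=6$ if $N=3$, and for large finite $r$ if $N=2$. H\"older's inequality on unit balls, (\ref{tail}) and (\ref{poin}) give $\|U\|_\infty^2\le CZ^{\alpha_1}(Z+X)^{1-\alpha_1}$. By (\ref{WU}) and (\ref{main}),
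$$
\Big(\int_{I_t}\|F\|_\infty d\tau\Big)^2\le\sigma\int_{I_t}\|F\|_\infty^2d\tau\le C\eps^c\big(\sigma^{2-\alpha}+\sigma^{\alpha_1-\alpha}\big)\le C\eps^c\sigma^{2\kappa}.
$$

\emph{Case II.} We first show that, on $I_t$ and with $\phi=\phi_{x_0}$,
\begin{equation}\label{Fpt}
|F(x_0)|^2\le CL^{-N}(Y+\sigma Z+\sigma^2X).
\end{equation}
Let $B=B_L(x_0)$ and $k(y)=|y-x_0|^{1-N}$, and let $V$ be the mean of $\dot u$ on $B$. The Sobolev--Poincar\'e inequality in $L^4(B)$ gives
$\int_Bk\rho|\dot u-V|\le CRL^{2-N/2}X^{1/2}$.
If $N=3$, then $|V|\le CL^{-1/2}X^{1/2}$ by (\ref{hardy}), and $\int_Bk\rho\le CRL$. If $N=2$, then $\rho\le CR$ implies $\int_Bk\rho\le C(R\int_B\rho)^{1/2}$, while
$$
|V|\Big(\int_B\rho\Big)^{1/2}\le Z^{1/2}+\|\sqrt\rho(\dot u-V)\|_{L^2(B)}\le Z^{1/2}+CR^{1/2}LX^{1/2}.
$$
Since $RL^2=\sigma$, (\ref{Fpt}) follows from (\ref{rep}) in both dimensions.

If $a>0$, a particle path moves by at most $CL$ during $I_t$. So the weights $\phi_{x(\tau)}$ are comparable to the single weight $\phi_{x(t)}$. This is trivial if $a=0$. Hence (\ref{Fpt}) and (\ref{main}) give
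$$
\Big(\int_{I_t}|F(x(\tau),\tau)|d\tau\Big)^2\le C\eps^cL^{-N}\sigma^{2-\alpha}=C\eps^c,
$$
which proves the claim.
\end{proof}

The function $A$ is continuous on $(0,T^*)$, and $A(0+)=C_0$. Indeed, near $t=0$ the flux $F$ is bounded and $\kappa<1$. Also $Y+Z=O(L^a)$ by (\ref{wsmall}), and $\alpha+a\theta>0$; in Case II this exponent equals $2-m$. So for small $\eps$, Claim 1 gives $A\le C\eps^c$ on $(0,T^*)$, and all the estimates above hold there.

In particular, (\ref{damp}) gives (\ref{rb2}) and the second bound in (\ref{rb1}). In Case I we now have $\Gamma\le C\eps^c$ in (\ref{Fint}). For small $\eps$ we may take $k_\pm=(1\pm\delta/2)\tr$ in (\ref{up}) and (\ref{low}). As $\inf\rho_0\le\tr\le\sup\rho_0$, this proves the rest of (\ref{rb1}).

From now on $\phi=1$. Define $g\in H^1$ by the identity in (\ref{A3}). Constants $K$ may also depend on $T$, $f$, $\|(\rho_0-\tr,u_0)\|_{H^3}$ and $\|g\|_{H^1}$. They depend on $\inf\rho_0$ only if $P$ or $\lambda$ is not $C^3$ up to $0$.

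\begin{prop}\label{P3}
For every $T>0$, the norms in (\ref{class}) on $[0,\min\{T,T^*\})$ are at most $K$, and $\rho\ge K^{-1}\inf\rho_0$ there.
\end{prop}
\begin{proof}
\emph{Step 1.} As long as $\rho\le2\sup\rho_0$, the derivations of (\ref{lev1}) and (\ref{lev2}) for bounded $\nu$ apply with $\sigma=1$, $J=0$ and constants $K$. By (\ref{ell}) and Sobolev's inequality, $\cN\le K(1+Y+Z)^2$ and $\|F\|_\infty^2\le K(1+Y+Z+X)$. Thus $\Phi=1+\int e+Z$ satisfies $\Phi'+cX\le K\Phi^2$. For a short time, $\Phi+\int_0^tX$ is therefore bounded, and $\log\rho$ changes by at most $K\sqrt t$ along particle paths. So these bounds and $\rho\le2\sup\rho_0$ persist up to a time $t_0\ge1/K$, or up to $T^*$ if that is smaller. After $t_0$ we use (\ref{rb1}) or (\ref{rb2}), and Proposition \ref{P2} with $\phi=1$. Together with (\ref{poin}) and (\ref{energy}), this gives
$$
\sup_t\big(\|\rho\|_\infty+\|\rho-\tr\|_2+\|u\|_{H^1}+\|\sqrt\rho\dot u\|_2\big)+\int\zeta^2dt\le K,\qquad\zeta=1+\|\dot u\|_{H^1}.
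$$
By (\ref{ell}), $\|W\|_{H^1}\le K$ and $\|W\|_{W^{1,4}}+\|d\|_\infty\le K\zeta$. The lower bound for $\rho$ follows.

\emph{Step 2.} Let $y=3+\|\nabla\rho\|_2+\|\nabla\rho\|_4$. From $d=(F+\Pi)/\nu$ we get
\begin{equation}\label{nd}
|\nabla d|\le K\big(|\nabla F|+(1+|F|)|\nabla\rho|\big),
\end{equation}
so $\|\nabla^2u\|_2+\|\nabla^2u\|_4\le K\zeta y$. We use the logarithmic inequality (see \cite[Appendix]{Z})
$$
\|\nabla u\|_\infty\le C\|u\|_2+C(1+\|d\|_\infty+\|\omega\|_\infty)\log(3+\|\nabla^2u\|_4).
$$
Differentiating the mass equation then gives $y'\le K\zeta y\log(\zeta y)\le K\zeta^2y\log y$. Hence $y\le K$ and $\|\nabla u\|_\infty\le K\zeta$. Since $\|F\|_4\le K$, (\ref{nd}) also gives $\|u\|_{H^2}\le K$.

\emph{Step 3.} The tensor $\mathcal R$ is a sum of terms linear or quadratic in $\nabla u$, with coefficients that are $C^2$ functions of $\rho$. Hence
$$
\|\mathcal R\|_2\le K,\qquad\|\nabla\mathcal R\|_2\le K\zeta,\qquad\|\dot{\mathcal R}\|_2\le K\zeta(1+X^{1/2}).
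$$
Test (\ref{ddu}) with $\ddot u$, and use $\nabla\ddot u=(\nabla\dot u)^{\textstyle\cdot}+\nabla\dot u\nabla u$. This gives
$$
\frac d{dt}\Big(\frac12\mathcal A(\dot u,\dot u)+\int\mathcal R:\nabla\dot u\Big)+\frac12\int\rho|\ddot u|^2\le K\zeta(1+X).
$$
Since $\dot u(0)=g+f(0)$, we get $\sup_tX+\iint\rho|\ddot u|^2\le K$. In particular $\zeta\le K$. The Helmholtz decomposition bounds $\nabla(\nu\dv v)$ and $\nabla\operatorname{curl}v$ in $L^2$ by $C\|\mathcal L_\rho v\|_2$. With $\|\nabla\rho\|_4\le K$ and interpolation, this gives
$\|\nabla^2v\|_2\le K(\|\mathcal L_\rho v\|_2+\|\nabla v\|_2)$. So (\ref{ddu}) yields $\int\|\dot u\|_{H^2}^2dt\le K$.

\emph{Step 4.} Now $\rho$, $F$ and $\nabla u$ are bounded. For $k=2,3$, (\ref{ell}) and the Moser product and commutator estimates give
$$
\|\nabla u\|_{H^k}\le K\big(1+\|\rho(\dot u-f)\|_{H^{k-1}}+\|\rho-\tr\|_{H^k}\big),\qquad
\frac d{dt}\|\rho-\tr\|_{H^k}\le K\big(\|\rho-\tr\|_{H^k}+\|\nabla u\|_{H^k}\big).
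$$
Since $\|\rho(\dot u-f)\|_{H^1}\le K$, the case $k=2$ bounds $\rho-\tr$ in $L^\infty H^2$ and $u$ in $L^\infty H^3$. Then $\rho(\dot u-f)$ is bounded in $L^2H^2$, and the case $k=3$ bounds $\rho-\tr$ in $L^\infty H^3$ and $u$ in $L^2H^4$. The bounds for $u_t=\dot u-u\cdot\nabla u$ follow.
\end{proof}

Thus $T^*=\infty$ when $\inf\rho_0>0$.

Suppose next that $\inf\rho_0=0$. Put $\rho_0^n=\rho_0+(\tr-\rho_0)/n$ and $u_0^n=u_0+v^n$, where
$$
\rho_0^nv^n-\mathcal L_{\rho_0^n}v^n=\mathcal L_{\rho_0^n}u_0-\nabla P(\rho_0^n)-\rho_0^ng .
$$
The right side tends to $0$ in $H^1$ by (\ref{A3}). The operator on the left is coercive on $H^1$, uniformly in $n$, by (\ref{poin}). The Lax--Milgram theorem and the Helmholtz decomposition, used as in Step 3, give $v^n\to0$ in $H^3$. The new data satisfy the identity in (\ref{A3}) with $g+v^n$. For large $n$ they satisfy the size conditions with $2\eps$ and $2M$. Their solutions therefore obey Proposition \ref{P3} uniformly in $n$. By the Aubin--Lions lemma, a subsequence converges in $C([0,T];H^2_{\rm loc})$, for every $T$, to a global $H^3$ solution. It inherits the density bounds, the energy estimate in (\ref{energy}), and Proposition \ref{P2} with $\phi=1$.

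For uniqueness, let $\varrho=\rho_1-\rho_2$ and $v=u_1-u_2$ be the difference of two solutions. Then $\varrho_t+\dv(\varrho u_1)=-\dv(\rho_2v)$ and
$$
\rho_1(v_t+u_1\cdot\nabla v)-\mathcal L_{\rho_1}v=-\varrho(\dot u_2-f)-\rho_1v\cdot\nabla u_2+\nabla\big((\lambda(\rho_1)-\lambda(\rho_2))\dv u_2-P(\rho_1)+P(\rho_2)\big).
$$
Test these equations with $\varrho$ and $v$. By (\ref{class}) and (\ref{poin}), the function $y=\|\varrho\|_2^2+\|\sqrt{\rho_1}v\|_2^2$ satisfies $y'\le Ky$, with $K$ depending on the two solutions. Hence $\varrho=0$ and $v=0$.

\section{Large time behavior}
It remains to prove (\ref{lim}). In this section $t\ge1$, $\phi=1$, and $K$ is independent of $t$. The density bounds, (\ref{energy}), Proposition \ref{P2} and (\ref{ell}) give
$$
\|\rho\|_\infty+\|\Pi\|_2+\|u\|_{H^1}+\|W\|_{H^1}+\|\nabla u\|_6+Z+\int_t^{t+1}X\,d\tau\le K .
$$
Moreover $\int_t^{t+1}(\|\nabla u\|_2^2+\|f\|_2)\,d\tau\to0$. Since
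$$
\Big|\frac d{dt}\|\nabla u\|_2^2\Big|\le C\|\nabla u\|_2\big(X^{1/2}+\|\nabla u\|_4^2\big),
$$
the oscillation of $\|\nabla u\|_2^2$ on $[t,t+1]$ tends to $0$. Hence $\|\nabla u\|_2\to0$. By interpolation, $\|u\|_4+\|\nabla u\|_4\to0$.

Testing the momentum equation with $\dot u$ gives
$$
Z\le\frac d{dt}\int\Pi d+K\big(\|\nabla u\|_2X^{1/2}+\|\nabla u\|_2^2+\|f\|_2\big),
$$
so $\int_t^{t+1}Z\,d\tau\to0$. By (\ref{ell}) and interpolation, $\int_t^{t+1}\|F\|_4\,d\tau\to0$. As $|\rho-\tr|\le K|\Pi|\le K(|F|+|d|)$, we get $\int_t^{t+1}\|\rho-\tr\|_4\,d\tau\to0$. Finally, the mass equation gives $|\frac d{dt}\|\rho-\tr\|_4^4|\le K\|d\|_2\to0$. This proves (\ref{lim}) and completes the proofs of Theorems \ref{T1} and \ref{T2}.

\section{Proof of Theorem \ref{T3}}
Fix $0\le\psi\in C_c^\infty(\mathbb R^N)$ with $\psi\not\equiv0$, and put
$$
\rho_{0,n}=\tr+n\psi(x/\ell),\qquad\ell=n^{-(\gamma+1)/2}\log n .
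$$
Then $C_0\le Cn^\gamma\ell^N$ and $\|\rho_{0,n}-\tr\|_p^p\le Cn^p\ell^N$. Both tend to $0$, because $\gamma<p_*$ and $p<p_*$.

Let $y(t)=\int\rho_n\psi^2(x/\ell)\,dx$, so that $y(0)\ge cn\ell^N$. While the solution exists, the mass equation and the energy identity give
$$
|y'|\le C\ell^{-1}\int\rho_n|u_n|\psi(x/\ell)\,dx\le C\ell^{-1}(n^\gamma\ell^N)^{1/2}y^{1/2}.
$$
Let $t_n=c_1\ell n^{-(\gamma-1)/2}=c_1n^{-\gamma}\log n$, with $c_1$ small. If the solution exists on $[0,t_n]$, then $y(t_n)\ge y(0)/4$. Therefore $\|\rho_n(t_n)\|_\infty\ge cn$, and $t_n\|\rho_n(t_n)\|_\infty^\gamma\ge c\log n$. \hfill$\square$

\section{Appendix}
\begin{lem}\label{LA}
Let $\phi=\min\{1,(L/|x-x_0|)^a\}$. Suppose that either $a=0$, or $N=3$ and (\ref{achoice}) holds. For $v,v'\in H^1$ and measurable sets $\Omega$, with constants independent of $L$, $x_0$ and $\rho$,
\begin{gather}
\mathcal A(v,\phi v)\ge cD(v),\qquad|\mathcal A(v',\phi v)|\le CD(v')^{1/2}D(v)^{1/2},\label{coer}\\
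\int\frac{|\nabla\phi|^2}\phi|v|^2\le C\int\phi|\nabla v|^2,\qquad\|\sqrt\phi\,v\|_6^2\le C\int\phi|\nabla v|^2\ \ (N=3),\label{hardy}\\
\int\phi|v|^2\le CL^a\|v\|_2^{2-a}\|\nabla v\|_2^a,\qquad\int_\Omega\phi\le CL^a|\Omega|^{1-a/N}.\label{wsmall}
\end{gather}
For $v\in H^2$,
\begin{equation}\label{CZ}
\int\phi|\nabla v|^4\le C\int\phi\big(|\dv v|^4+|\operatorname{curl}v|^4\big).
\end{equation}
\end{lem}
\begin{proof}
The case $a=0$ is standard. Let $a>0$, so that $\nu$ is bounded. Take $x_0=0$, $r=|x|$ and $n=x/r$. We use Hardy's inequality $\|z/r\|_2\le2\|\partial_rz\|_2$ in $\mathbb R^3$.

Since $\phi\le(L/r)^a$, (\ref{wsmall}) follows from H\"older's and Hardy's inequalities and from rearrangement. The weight $\phi$ belongs to the Muckenhoupt class $A_1$, uniformly in $L$. Riesz transforms are therefore bounded on $L^4(\phi\,dx)$ \cite[Chapter V]{S}, which gives (\ref{CZ}).

Put $z=\sqrt\phi\,v$ and $b=\nabla\log\sqrt\phi$. The field $b$ is parallel to $n$, and $|b|\le a/(2r)$. Hence $\|z\otimes b\|_2\le a\|\nabla z\|_2$. Moreover
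$$
\sqrt\phi\,\nabla v=\nabla z-z\otimes b,\qquad\phi^{-1/2}\nabla(\phi v)=\nabla z+z\otimes b .
$$
As $a<1$, we get $\|\nabla z\|_2\asymp\|\sqrt\phi\,\nabla v\|_2$. This gives (\ref{hardy}) and the upper bound in (\ref{coer}). It also gives
\begin{align}
\mathcal A(v,\phi v)&=\int\mu\big(|\nabla z|^2-|b|^2|z|^2\big)+(\mu+\lambda)\big((\dv z)^2-(b\cdot z)^2\big)\nonumber\\
&\ge\mu(1-a^2)\|\nabla z\|_2^2-\frac{a^2}4\sup(\mu+\lambda)\int\frac{(z\cdot n)^2}{r^2}.\label{last}
\end{align}
For fixed $r$, regard $z$ as a function on $\mathbb S^2$ and write $z=\bar z+z'$, where $\bar z$ is its mean. In $L^2(\mathbb S^2)$ we have $\|\bar z\cdot n\|^2=\frac13\|\bar z\|^2$ and $2\|z'\|^2\le\|\nabla_{\mathbb S^2}z\|^2$. By the Cauchy--Schwarz inequality,
$$
\|z\cdot n\|^2\le\Big(\frac13+\frac19\Big)\big(\|\bar z\|^2+9\|z'\|^2\big)\le\frac49\big(\|z\|^2+4\|\nabla_{\mathbb S^2}z\|^2\big).
$$
Integrating in $r$ and using Hardy's inequality, we obtain $\int(z\cdot n)^2/r^2\le\frac{16}9\|\nabla z\|_2^2$. The lower bound in (\ref{coer}) now follows from (\ref{last}) and (\ref{achoice}).
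\end{proof}

\end{document}
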